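\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PD}{\mathcal{H}_{>0}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1}:}
\newcommand{\assume}[1]{\smallskip\noindent\textsc{Assumption} (#1):}

\title{A short proof of the asymptotic normality of wavelet eigenvalue
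regression for operator fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abry and Didier showed that the wavelet log-eigenvalues of an $n$-variate
operator fractional Brownian motion are consistent for the real parts of the
Hurst eigenvalues and, when the latter are real and simple, jointly
asymptotically normal. We give a short, self-contained proof. One identity
between triangular matrices shows that, up to a negligible relative error, each
wavelet eigenvalue is a power of the scale times a fixed smooth function of a
sample covariance matrix. The asymptotic normality of the log-eigenvalues, and
of the regression estimator built on them, then follows from the ordinary delta
method, with no use of eigenvectors. The argument covers continuous and
discrete time and gives the limiting covariance explicitly.
\end{abstract}

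\section{Introduction}

Operator fractional Brownian motions (OFBMs) are the proper, stochastically
continuous Gaussian processes $B_H$ in $\R^n$ whose increments are stationary
and whose finite-dimensional laws scale as
\begin{equation}\label{e:oss}
\{B_H(ct)\}_{t\in\R}\stackrel{\mathcal L}{=}\{c^H B_H(t)\}_{t\in\R},
\qquad c^H=\exp(H\log c),\quad c>0.
\end{equation}
The real matrix $H$, with Jordan form $H=PJ_HP^{-1}$, is the Hurst matrix. Its
eigenvalues $h_1,\ldots,h_n$ are the parameters to be estimated. The obstacle is
that $P$ is unknown, and a typical coordinate of $B_H$ shows only the largest
exponent at coarse scales.

Operator self-similarity goes back to Laha and Rohatgi (1981) and Hudson and
Mason (1982), and the structure of OFBM is described in Didier and Pipiras
(2011). Meerschaert and Scheffler (1999) and Becker-Kern and Pap (2008)
separated scaling exponents by means of eigenvalues of sample second moments.
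Abry and Didier (2018a) applied this idea to the sample wavelet variance of a
bivariate OFBM. Arbitrary $n$ is treated in Abry and Didier (2018b), which we
call [AD] and whose statements we number as in the arXiv text. The central
result there, Theorem 3.2, is the joint asymptotic normality of the wavelet
log-eigenvalues when $h_1<\cdots<h_n$.

At scale $s$, the sample wavelet variance has the form $s^HSs^{H^*}$, where $S$
is asymptotically normal. Thus a log-eigenvalue is a function of $S$ that
changes with $s$, and $s\to\infty$. The proof in [AD] differentiates this
function. The derivative contains inner products of eigenvectors with the
columns of $P$, multiplied by diverging powers of $s$. These products are shown
to be tight, and their limits are identified through auxiliary minimization
problems and a subsequence argument. The bias of the regression estimator calls
for a second analysis, of the rate at which the eigenvectors converge. The later
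proofs that we know of, which address broader models or modified estimators,
extend this technique (Abry et al.\ (2023, 2024), Lucas et al.\ (2023)).

In this paper, we replace all of these steps with a factorization. The
eigenvalues of $s^HSs^{H^*}$ are the squared singular values of $L\Delta U$.
Here $\Delta=\diag(s^{h_1},\ldots,s^{h_n})$, the lower triangular matrix $L$
comes from orthogonalizing $P$, and the upper triangular matrix $U$ is a
Cholesky factor depending on $S$. If $L_0$, $U_0$ are their diagonal parts and
$\delta$ is the smallest gap between the $h_q$, then
\begin{equation}\label{e:idea}
L\Delta U=\big(I+O(s^{-\delta})\big)\,L_0\Delta U_0\,\big(I+O(s^{-\delta})\big).
\end{equation}
The middle factor is diagonal, and the outer ones change singular values only by
a relative amount $O(s^{-\delta})$. This yields at once the limits of the
rescaled eigenvalues, their fluctuations and the bias. We use no result of [AD],
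and we include a proof of the central limit theorem for $S$, which [AD] quotes.
As by-products we obtain a formula for the limiting covariance and remove the
restriction $\Re h_q\neq1/2$ from the discrete time theorem. One secondary
assertion of [AD], its Corollary 3.2$(i)$, is incorrect as printed, and we prove
an amended version (see Remark \ref{r:amend}).

The tools behind \eqref{e:idea} are classical. Conjugating a triangular matrix
by a graded diagonal one is the device in Wilkinson's (1965) convergence proof
for the QR algorithm. The multiplicative perturbation bound is that of Ostrowski
(1959); see also Eisenstat and Ipsen (1995). That the eigenvalues of a graded
matrix are governed by successive Schur complements is known in numerical
analysis (Stewart and Zhang (1991), Stewart (2001), Usevich and Barthelm\'e
(2024)), and Takemura and Sheena (2005) found a counterpart for Wishart matrices
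with widely dispersed eigenvalues. The deterministic part of consistency is a
form of Yamamoto's (1967) theorem. Our contribution is the observation that the
uniform estimate \eqref{e:idea} reduces the theorem of [AD] to the delta method.

Section \ref{s:prelim} sets up the model. The results are stated in Section
\ref{s:cont} for continuous time and in Section \ref{s:disc} for discrete time,
each under the number of its counterpart in [AD]. They are proved in Appendix
\ref{s:proofs}, where Section \ref{s:core} holds the main argument. Appendix
\ref{s:aux} contains the central limit theorem for $S$ and two complements.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and background}

We write $T^*$ for the adjoint of a matrix $T$, $\|T\|$ for its spectral norm,
and $\PD$ for the cone of real, positive definite $n\times n$ matrices.
Eigenvalues $\lambda_q$ of Hermitian matrices and singular values
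$\sigma_q(T)=\lambda_q(TT^*)^{1/2}$ are listed in increasing order. For
invertible $X$ and $Y$,
\begin{equation}\label{e:sv}
\frac{\sigma_q(T)}{\|X^{-1}\|\,\|Y^{-1}\|}\le\sigma_q(XTY)\le\|X\|\,\|Y\|\,\sigma_q(T).
\end{equation}
Indeed, the Courant--Fischer formula
$\sigma_q(T)=\min_{\dim\mathcal U=q}\max_{u\in\mathcal U,\|u\|=1}\|Tu\|$ gives
$\sigma_q(XT)\le\|X\|\sigma_q(T)$. The factor $Y$ is handled by taking adjoints,
and the lower bound by writing $T=X^{-1}(XTY)Y^{-1}$.

An OFBM whose Hurst eigenvalues have real parts in $(0,1)$ is equal in law to
\begin{equation}\label{e:harm}
\int_\R\frac{e^{\ii tx}-1}{\ii x}
\Big(x_+^{-(H-I/2)}A+x_-^{-(H-I/2)}\overline A\Big)\widetilde B(dx),\qquad t\in\R,
\end{equation}
for some complex matrix $A$, where $\widetilde B$ is a Hermitian Gaussian white
noise. Conversely, \eqref{e:harm} is an OFBM whenever $\Re(AA^*)$ is nonsingular
(Didier and Pipiras (2011)).

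\subsection{Assumptions and definitions}

The assumptions are those of [AD]. The first two are always in force.

\assume{OFBM1} $\Re(AA^*)$ is nonsingular.

\assume{OFBM2} $\Im(AA^*)=0$ (time reversibility).

\smallskip\noindent
Each result also uses one of the next three, of which the first is the weakest.

\assume{OFBM3} $H=PJ_HP^{-1}$, where $P\in GL(n,\C)$ and $J_H$ is a Jordan matrix
whose diagonal entries satisfy $0<\Re h_1\le\cdots\le\Re h_n<1$.

\assume{OFBM3$'$} $H=P\diag(h_1,\ldots,h_n)P^{-1}$, where $P\in GL(n,\R)$ and
$0<h_1<\cdots<h_n<1$.

\assume{OFBM3$''$} $H=hI$ with $0<h<1$, and $AA^*$ has $n$ distinct eigenvalues.

\smallskip\noindent
The wavelet $\psi$ is real and satisfies the following two conditions. The
Fourier decay condition (W3) of [AD] will not be needed.

\assume{W1} $\int\psi^2(t)\,dt=1$ and $\int\psi(t)\,dt=\int t\psi(t)\,dt=0$.

\assume{W2} $\psi$ has compact support.

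\smallskip
Fix octaves $0\le j_1\le j\le j_2$. Let
$\delta=\min_{q<n}(\Re h_{q+1}-\Re h_q)$, with $\delta=1$ if $n=1$. Put
$\varpi_0=\min\{\Re h_1,\delta\}$ if $\delta>0$, and $\varpi_0=\Re h_1$
otherwise. As in [AD], the sample size $\nu\to\infty$ and the dyadic factor
$a=a(\nu)$ are such that the numbers $K_{a,j}=\nu/(a2^j)$ are positive integers
and $a/\nu+\nu/a^{1+2\varpi_0}\to0$. Equivalently,
\begin{equation}\label{e:rate}
K_{a,j}\to\infty\qquad\text{and}\qquad\sqrt{K_{a,j}}\;a^{-\varpi_0}\to0.
\end{equation}

\begin{definition}
The normalized wavelet coefficients and the sample wavelet variance are
\[
D(s,k)=\int_\R\psi(t)B_H(s(t+k))\,dt,\qquad
W_a(a2^j)=\frac1{K_{a,j}}\sum_{k=1}^{K_{a,j}}D(a2^j,k)D(a2^j,k)^*.
\]
The wavelet eigenvalue regression estimator is
\begin{equation}\label{e:est}
\widehat h_q=\frac12\sum_{j=j_1}^{j_2}w_j\log_2\lambda_q(W_a(a2^j)),
\qquad\text{where}\quad\sum_jw_j=0,\quad\sum_jjw_j=1.
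\end{equation}
\end{definition}

Let $\widehat\psi(x)=\int e^{-\ii tx}\psi(t)\,dt$. Since $AA^*\in\PD$,
\eqref{e:harm} gives
\begin{equation}\label{e:Omega}
\Omega:=\E D(1,0)D(1,0)^*
=\int_\R|\widehat\psi(x)|^2\,|x|^{-H}AA^*|x|^{-H^*}\frac{dx}{|x|}\in\PD.
\end{equation}
We define the random matrix $S_j$ by the first equality in
\begin{equation}\label{e:S}
W_a(s)=s^HS_js^{H^*},\qquad\E W_a(s)=s^H\Omega s^{H^*},\qquad s=a2^j.
\end{equation}
The second one follows from \eqref{e:oss} and the stationarity of the
increments. Finally, set
\[
Z_{j,k}=2^{-jH}D(2^j,k),\qquad R_{jj'}(k)=\E Z_{j,k}Z_{j',0}^*,
\]
so that $R_{jj}(0)=\Omega$. By \eqref{e:oss}, the $S_j$ have the same joint law
as the matrices $K_{a,j}^{-1}\sum_{k=1}^{K_{a,j}}Z_{j,k}Z_{j,k}^*$. The next
theorem is therefore a statement about fixed scales. It is due to Abry and
Didier (2018a, Theorem 3.1), and we prove it in Section \ref{s:clt}.

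\begin{theorem}\label{t:clt}
Assume (OFBM1--3). As $\nu/a\to\infty$, the matrices
$\sqrt{K_{a,j}}(S_j-\Omega)$, $j_1\le j\le j_2$, converge jointly in law to
centered, jointly Gaussian symmetric matrices $G_j$. For $j\le j'$ and
$v,v'\in\R^n$,
\begin{equation}\label{e:covG}
\Cov(v^*G_jv,\,v'^*G_{j'}v')=2^{1-(j'-j)/2}\sum_{k\in\Z}\big(v^*R_{jj'}(k)v'\big)^2.
\end{equation}
\end{theorem}

In particular, $S_j\toP\Omega$. With probability tending to one, all the $S_j$
thus lie in a fixed compact neighborhood of $\Omega$ in $\PD$. We work on this
event without further mention.

\section{Asymptotic theory: continuous time}\label{s:cont}

We begin with the consistency of the log-eigenvalues, which holds for any Jordan
form.

\begin{theorem}\label{t:cons}
Assume (OFBM1--3). For every $j$ and $q$, as $\nu\to\infty$,
\[
\frac{\log\lambda_q(W_a(a2^j))}{2\log a}\toP\Re h_q,\qquad
\frac{\log\lambda_q(\E W_a(a2^j))}{2\log a}\to\Re h_q.
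\]
\end{theorem}

Now assume (OFBM3$'$) and let $S\in\PD$. The Gram--Schmidt and Cholesky
procedures, run from the last index to the first, give unique factorizations
\begin{equation}\label{e:fact}
P=QL,\qquad P^{-1}S(P^*)^{-1}=UU^*.
\end{equation}
Here $Q$ is orthogonal, $L$ is lower triangular, $U=U(S)$ is upper triangular,
and $L$ and $U$ have positive diagonals. The Cholesky recursion shows that $U$
is a smooth function of $S$. Hence so is
\[
g_q(S):=2\log\big(L_{qq}\,U(S)_{qq}\big).
\]
The following deterministic estimate is the key step.

\begin{proposition}\label{p:key}
Assume (OFBM3$\,'$). As $s\to\infty$, uniformly for $S$ in compact subsets of $\PD$,
\begin{equation}\label{e:key}
\log\lambda_q(s^HSs^{H^*})=2h_q\log s+g_q(S)+O(s^{-\delta}),\qquad q=1,\ldots,n.
\end{equation}
\end{proposition}

The limit of $\lambda_q(W_a(a2^j))/a^{2h_q}$, called $\xi_q(2^j)$ in [AD], is
thus $2^{2jh_q}e^{g_q(\Omega)}$. The convergence of the eigenvectors follows as
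well, although nothing below depends on it.

\begin{corollary}\label{c:vec}
Assume (OFBM1, 2, 3$\,'$). An orthogonal matrix of ordered eigenvectors of
$W_a(a2^j)$, with suitably signed columns, converges in probability to $Q$. If
$P$ is orthogonal, then $Q=P$.
\end{corollary}

We come to the main theorem. Let $v_1^*,\ldots,v_n^*$ be the rows of
$(PU(\Omega))^{-1}$. By \eqref{e:fact}, $v_q^*\Omega v_q=1$.

\begin{theorem}\label{t:main}
Assume (OFBM1, 2, 3$\,'$). As $\nu\to\infty$,
\begin{equation}\label{e:main}
\Big(\sqrt{K_{a,j}}\big(\log\lambda_q(W_a(a2^j))-\log\lambda_q(\E W_a(a2^j))\big)_{q=1,\ldots,n}\Big)_{j=j_1,\ldots,j_2}
\tod\mathcal N(0,\Sigma_\lambda),
\end{equation}
where the blocks of $\Sigma_\lambda$ have the entries
\begin{equation}\label{e:Sigma}
\Sigma_\lambda(jj')_{qq'}=2^{1-(j'-j)/2}\sum_{k\in\Z}\big(v_q^*R_{jj'}(k)v_{q'}\big)^2,\qquad j\le j'.
\end{equation}
In particular, $\Sigma_\lambda(jj)_{qq}\ge2>0$.
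\end{theorem}

\begin{corollary}\label{c:reg}
Assume (OFBM1--2).
\begin{itemize}
\item[$(i)$] If (OFBM3) holds and all Hurst eigenvalues are real, then
$\widehat h_q\toP h_q$ for every $q$.
\item[$(ii)$] If (OFBM3$\,'$) holds, then
\[
\sqrt{\frac\nu a}\,\big(\widehat h_q-h_q\big)_{q=1,\ldots,n}\tod\mathcal N(0,M\Sigma_\lambda M^*),
\qquad
M=\frac1{2\log2}\big(2^{j_1/2}w_{j_1}I,\ldots,2^{j_2/2}w_{j_2}I\big).
\]
\end{itemize}
\end{corollary}

\begin{proposition}\label{p:equal}
Theorem \ref{t:main} and Corollary \ref{c:reg}$(ii)$ also hold under
(OFBM1, 2, 3$\,''$). In this case $v_q$ is an eigenvector of $\Omega$ for
$\lambda_q(\Omega)$, scaled so that $v_q^*\Omega v_q=1$.
\end{proposition}

\begin{remark}\label{r:rate}
The second condition in \eqref{e:rate} is a standing hypothesis in [AD], and it
gives the shortest proof. Theorem \ref{t:main} remains true under the sole
requirements $a\to\infty$ and $\nu/a\to\infty$; see Section \ref{s:slow}.
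\end{remark}

\begin{remark}\label{r:amend}
Corollary 3.2$(i)$ of [AD] asserts that $\widehat h_q/\log_2a\toP\Re h_q$ under
(OFBM3). By Theorem \ref{t:cons}, this ratio tends to $\Re h_q\sum_jw_j$. The
assertion thus holds for weights that sum to one, whereas for the weights in
\eqref{e:est} the limit is zero. Deleting the divisor does not repair it in
general: Section \ref{s:example} exhibits a time reversible OFBM with nonreal
Hurst eigenvalues for which $\widehat h_q$ is inconsistent. This is why
Corollary \ref{c:reg}$(i)$ assumes a real spectrum.
\end{remark}

\section{Asymptotic theory: discrete time}\label{s:disc}

Suppose now that $B_H$ is observed only at the integers. Following [AD], we
strengthen (W2).

\assume{W2$'$} $\psi$ is the wavelet of an orthonormal multiresolution analysis
with a bounded scaling function $\varphi$, and both functions have compact
support.

\smallskip
Let $a_\varphi=\int\varphi(t)\,dt$. When started from the sequence
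$a_\varphi B_H(\ell)$, Mallat's algorithm computes the wavelet coefficients of
an interpolated path (Mallat (1999), Chapter 7). After normalization these are,
for dyadic $s\ge2$,
\[
\widetilde D(s,k)=\int_\R\psi(t)\widetilde B_H(s(t+k))\,dt,\qquad
\widetilde B_H(t)=a_\varphi\sum_{\ell\in\Z}B_H(\ell)\varphi(t-\ell).
\]
Define $\widetilde W(a2^j)$ and $\widetilde h_q$ like $W_a(a2^j)$ and
$\widehat h_q$, with $\widetilde D$ in place of $D$.

\begin{theorem}\label{t:disc}
Assume (W2$\,'$). Under their respective hypotheses, Theorems \ref{t:cons} and
\ref{t:main}, Corollaries \ref{c:vec} and \ref{c:reg} and Proposition
\ref{p:equal} hold for $\widetilde W(a2^j)$ and $\widetilde h_q$. The limits and
the centering terms $\log\lambda_q(\E W_a(a2^j))$ are unchanged.
\end{theorem}

\section{Conclusion}

For real and simple Hurst eigenvalues, wavelet eigenvalues at coarse scales are
rescaled Cholesky pivots, up to a relative error that is uniform in the
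underlying covariance matrix. Their limit theory is therefore that of a smooth
function of a sample covariance matrix. Since Proposition \ref{p:key} is
deterministic, the same proof gives asymptotic normality in any model, Gaussian
or not, in which the matrices $S_j$ obey a central limit theorem at the same
rate around a positive definite limit. We have not considered the
high-dimensional, noisy setting of Abry et al.\ (2023, 2024), and it would be of
interest to know how far the factorization shortens the proofs there.

\appendix

\section{Proofs}\label{s:proofs}

\subsection{Consistency of wavelet log-eigenvalues}

\pf{Theorem \ref{t:cons}}
Write $J_H=\Lambda+N$ with $\Lambda=\diag(\Re h_1,\ldots,\Re h_n)$. Then $N$ is
the sum of an imaginary diagonal matrix and a nilpotent one, and these commute
with each other and with $\Lambda$. Hence $\|s^{\pm N}\|=O((\log s)^{n-1})$ and
\[
s^HS^{1/2}=P\,s^\Lambda\,\big(s^NP^{-1}S^{1/2}\big).
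\]
By \eqref{e:sv}, $\log\lambda_q(s^HSs^{H^*})=2\Re h_q\log s+O(\log\log s)$ as
$s\to\infty$, uniformly for $S$ in compact subsets of $\PD$. Take $s=a2^j$ and
$S=S_j$ or $S=\Omega$. \qed

\subsection{Asymptotic normality of wavelet log-eigenvalues}\label{s:core}

\pf{Proposition \ref{p:key}}
Let $\Delta=\diag(s^{h_1},\ldots,s^{h_n})$. By \eqref{e:fact},
$s^HSs^{H^*}=Q(L\Delta U)(L\Delta U)^*Q^*$, so
$\lambda_q(s^HSs^{H^*})=\sigma_q(L\Delta U)^2$. Write $L=L_0L_1$ and $U=U_1U_0$,
where $L_0,U_0$ are diagonal and $L_1,U_1$ have unit diagonals. Put
\[
X=\Delta U_1\Delta^{-1},\qquad Y=\Delta^{-1}L_1\Delta.
\]
Since $U_1$ is upper and $L_1$ is lower triangular, both conjugations multiply
each nonzero off-diagonal entry $(i,i')$ by $s^{-|h_i-h_{i'}|}$. Hence $X$ and
$Y$ are $I+O(s^{-\delta})$. From $L\Delta=L_0\Delta Y$ and
$\Delta U=X\Delta U_0$ we get
\[
L\Delta U=L_0\,\Delta U\,(U^{-1}YU)=(L_0XL_0^{-1})\,(L_0\Delta U_0)\,(U^{-1}YU).
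\]
The two outer factors on the right, and thus their inverses, are
$I+O(s^{-\delta})$. The middle factor is diagonal, and its entries
$L_{qq}U_{qq}s^{h_q}$ increase with $q$ once $s$ is large. So \eqref{e:sv} gives
\[
\sigma_q(L\Delta U)=L_{qq}U_{qq}\,s^{h_q}\big(1+O(s^{-\delta})\big),
\]
which is \eqref{e:key}. All bounds are uniform, because $U(S)$ and $U(S)^{-1}$
are bounded on compact subsets of $\PD$. \qed

\pf{Theorem \ref{t:main}}
Apply \eqref{e:key} with $s=a2^j$ to $S=S_j$ and to $S=\Omega$, and subtract. By
\eqref{e:S}, the $(j,q)$ entry of the vector in \eqref{e:main} equals
\[
\sqrt{K_{a,j}}\,\big(g_q(S_j)-g_q(\Omega)\big)+O_P\big(\sqrt{K_{a,j}}\;a^{-\delta}\big).
\]
The remainder is $o_P(1)$ by \eqref{e:rate}, since $\delta\ge\varpi_0$. The
function $g_q$ is smooth and does not depend on $\nu$. By Theorem \ref{t:clt}
and the delta method, the vector converges in law to the centered Gaussian
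vector $(dg_q(G_j))_{j,q}$, where $dg_q$ is the differential at $\Omega$.

To compute it, differentiate $S=PUU^*P^*$ to obtain
\[
(PU)^{-1}\,dS\,((PU)^*)^{-1}=U^{-1}dU+(U^{-1}dU)^*.
\]
Since $U$ and $dU$ are upper triangular, the $(q,q)$ entry on the right is
$2\,dU_{qq}/U_{qq}=dg_q$. Thus $dg_q(G_j)=v_q^*G_jv_q$, and \eqref{e:Sigma}
follows from \eqref{e:covG}. For $j=j'$ and $q=q'$, the term $k=0$ alone
contributes $2(v_q^*\Omega v_q)^2=2$. \qed

\pf{Corollary \ref{c:vec}}
Let $s\to\infty$ while $S$ varies in a compact subset of $\PD$, and let
$V=(u_1,\ldots,u_n)$ be an orthogonal matrix of ordered eigenvectors of
$s^HSs^{H^*}$. By \eqref{e:key},
$\|U^*\Delta P^*u_q\|^2=\lambda_q(s^HSs^{H^*})=O(s^{2h_q})$. Hence
$(V^*P)_{qi}=O(s^{h_q-h_i})\to0$ for $i>q$. For every limit point $V_\infty$ of
$V$, the matrix $V_\infty^*Q=V_\infty^*PL^{-1}$ is therefore lower triangular.
Being orthogonal, it is diagonal with entries $\pm1$. Now take $S=S_j$. \qed

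\subsection{Asymptotic theory for the regression estimator}

\pf{Corollary \ref{c:reg}}
For $(ii)$, insert \eqref{e:key} into \eqref{e:est}. By \eqref{e:rate} and the
two constraints on the weights,
\[
\sqrt{\frac\nu a}\,(\widehat h_q-h_q)
=\sum_{j=j_1}^{j_2}\frac{2^{j/2}w_j}{2\log2}\,
\sqrt{K_{a,j}}\,\big(g_q(S_j)-g_q(\Omega)\big)+o_P(1).
\]
The joint limit of the summands was found in the proof of Theorem \ref{t:main}.

For $(i)$, apply \eqref{e:sv} with $X=I$, $T=s^H\Omega^{1/2}$ and
$Y=\Omega^{-1/2}S_j^{1/2}\toP I$. For any $H$ satisfying (OFBM3), this gives
\begin{equation}\label{e:ratio}
\lambda_q(W_a(a2^j))\big/\lambda_q(\E W_a(a2^j))\toP1.
\end{equation}
The product of the $r$ largest singular values of $T$ is the norm of the matrix
of its $r\times r$ minors. If $H$ has a real spectrum, this matrix is a nonzero
finite sum of constant matrices times functions $s^\beta(\log s)^\ell$ with real
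$\beta$. Its norm is thus asymptotic to that of its leading term. Dividing
consecutive products, we find
$\lambda_q(s^H\Omega s^{H^*})\sim c_qs^{\beta_q}(\log s)^{\ell_q}$ with $c_q>0$,
and $\beta_q=2h_q$ by Theorem \ref{t:cons}. Since $\log(a2^j)/\log a\to1$,
\eqref{e:est} and \eqref{e:ratio} give $\widehat h_q\toP h_q$. \qed

\pf{Proposition \ref{p:equal}}
For $H=hI$, \eqref{e:key} holds with $g_q=\log\lambda_q$ and no remainder. By
\eqref{e:Omega}, $\Omega$ is a positive multiple of $AA^*$, so its eigenvalues
are simple. A simple eigenvalue with unit eigenvector $u$ is locally smooth,
with differential $E\mapsto u^*Eu$ (Magnus (1985), Theorem 1). Thus
$dg_q(E)=v_q^*Ev_q$, and the delta method applies as before. \qed

\subsection{Asymptotic theory for discrete time measurements}

\pf{Theorem \ref{t:disc}}
The scaling function satisfies $a_\varphi\sum_\ell\varphi(t-\ell)=1$ for almost
every $t$ (Daubechies (1992), Chapter 5). For such $t$,
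\[
\widetilde B_H(t)-B_H(t)=a_\varphi\sum_\ell\varphi(t-\ell)\big(B_H(\ell)-B_H(t)\big).
\]
This sum has a bounded number of nonzero terms, each a bounded multiple of an
increment over a bounded time lag. Its mean square is therefore bounded
uniformly in $t$. By Minkowski's inequality,
$\E\|\widetilde D(s,k)-D(s,k)\|^2$ is bounded uniformly in $s$ and $k$.

Let $s=a2^j$ and $\widetilde S_j=s^{-H}\widetilde W(s)s^{-H^*}$. Since
$\E\|s^{-H}D(s,k)\|^2=\operatorname{tr}\Omega$, the Cauchy--Schwarz inequality
gives
\[
\E\|\widetilde S_j-S_j\|\le C\big(\|s^{-H}\|+\|s^{-H}\|^2\big).
\]
Under (OFBM3) this tends to zero, so $\widetilde S_j\toP\Omega$. Under
(OFBM3$'$) or (OFBM3$''$) it is $O(a^{-h_1})=o(K_{a,j}^{-1/2})$ by
\eqref{e:rate}, so Theorem \ref{t:clt} holds for the $\widetilde S_j$. The
preceding proofs use no other property of the $S_j$. \qed

\section{Auxiliary results}\label{s:aux}

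\subsection{The central limit theorem at fixed scales}\label{s:clt}

The argument is the customary one for Gaussian quadratic forms, and we claim no
novelty for it.

\pf{Theorem \ref{t:clt}}
Let $\Gamma(t)=\E B_H(t)B_H(t)^*=|t|^H\Gamma(1)|t|^{H^*}$. By (OFBM2) the
spectral density in \eqref{e:harm} is even, so
$2\,\E B_H(t)B_H(t')^*=\Gamma(t)+\Gamma(t')-\Gamma(t-t')$. Hence, with
$z=2^jk-2^{j'}k'$,
\begin{equation}\label{e:covD}
\E D(2^j,k)D(2^{j'},k')^*=-\frac12\iint\psi(t)\psi(t')\,\Gamma(z+2^jt-2^{j'}t')\,dt\,dt'.
\end{equation}
From $t\Gamma'(t)=H\Gamma(t)+\Gamma(t)H^*$ and $\Re h_n<1$ we get
$\|\Gamma^{(4)}(t)\|\le Ct^{-4}\|\Gamma(t)\|\le C't^{-2}$ for $|t|\ge1$. By (W1),
$\psi(t)\psi(t')$ annihilates polynomials in $(t,t')$ of degree at most three.
Taylor's formula at $z$ and (W2) show that \eqref{e:covD} is $O((1+|z|)^{-2})$.

We may take $S_j=K_{a,j}^{-1}\sum_{k=1}^{K_{a,j}}Z_{j,k}Z_{j,k}^*$. Centered,
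jointly Gaussian variables satisfy $\Cov(\xi^2,\eta^2)=2(\E\xi\eta)^2$. So, for
$j\le j'$,
\[
\Cov\big(\sqrt{K_{a,j}}\,v^*S_jv,\sqrt{K_{a,j'}}\,v'^*S_{j'}v'\big)
=\frac{2^{1-(j'-j)/2}}{K_{a,j'}}\sum_{k=1}^{K_{a,j}}\sum_{k'=1}^{K_{a,j'}}
\big(v^*R_{jj'}(k-2^{j'-j}k')v'\big)^2.
\]
Each fixed value of $k-2^{j'-j}k'$ occurs $K_{a,j'}-O(1)$ times, and none occurs
more than $K_{a,j'}$ times. By dominated convergence, the covariance tends to
\eqref{e:covG}. By polarization, the covariances of all entries converge.

Now stack the $Z_{j,k}$ into one Gaussian vector $Z$. Its covariance matrix
$\Xi$ has bounded absolute row sums, so $\|\Xi\|=O(1)$. A fixed linear
combination of the entries of the matrices $\sqrt{K_{a,j}}(S_j-\Omega)$ has the
form $Z^*FZ-\E Z^*FZ$, where $F$ is symmetric and block diagonal with
$\|F\|=O(\sqrt{a/\nu})$. It is distributed as $\sum_i\mu_i(\zeta_i^2-1)$, where
the $\zeta_i$ are independent standard normal variables and the $\mu_i$ are the
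eigenvalues of $\Xi^{1/2}F\Xi^{1/2}$. We have $\max_i|\mu_i|\to0$, and the
variance $2\sum_i\mu_i^2$ has a limit $\kappa^2$. The logarithm of the
characteristic function at $\theta$ is therefore
$-\theta^2\sum_i\mu_i^2+O(\sum_i|\mu_i|^3)\to-\theta^2\kappa^2/2$. The
Cram\'er--Wold device completes the proof. \qed

\subsection{Slowly growing scales}\label{s:slow}

We prove the claim in Remark \ref{r:rate}, using the familiar fact that
convergence of concave functions forces convergence of their slopes
(cf.\ Rockafellar (1970), Section 24). Fix $q$ and let
\[
\Phi_s(S)=\sum_{i\le q}\big(\log\lambda_i(s^HSs^{H^*})-2h_i\log s\big),\qquad
\Phi=g_1+\cdots+g_q.
\]
By Cauchy's interlacing theorem, the product of the $q$ smallest eigenvalues of
$T\in\PD$ is the minimum of $\det(V^*TV)$ over $n\times q$ matrices with
$V^*V=I$. Since $\log\det$ is concave, so is $\Phi_s$. Thus, for symmetric $E$
with $\|E\|=1$ and $0<t\le\tau<\lambda_1(\Omega)$,
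\[
\frac{\Phi_s(\Omega+\tau E)-\Phi_s(\Omega)}\tau
\le\frac{\Phi_s(\Omega+tE)-\Phi_s(\Omega)}t
\le\frac{\Phi_s(\Omega)-\Phi_s(\Omega-\tau E)}\tau.
\]
Let $s\to\infty$ and then $\tau\to0$. By \eqref{e:key}, both outer terms tend to
$d\Phi(E)$, uniformly in $E$. Since $\sqrt{K_{a,j}}(S_j-\Omega)$ is tight, it
follows that
\[
\sqrt{K_{a,j}}\big(\Phi_{a2^j}(S_j)-\Phi_{a2^j}(\Omega)\big)
=d\Phi\big(\sqrt{K_{a,j}}(S_j-\Omega)\big)+o_P(1).
\]
Subtracting the same relation for $q-1$ and applying Theorem \ref{t:clt} gives
\eqref{e:main}. \qed

\subsection{An example with nonreal Hurst eigenvalues}\label{s:example}

Let $n=2$, let $\mathsf J$ be the rotation by $\pi/2$, and put
$\theta=\pi/(2\log2)$. Take $H=hI+\theta\mathsf J$ and $AA^*=\diag(3,1)$, so
that $2^H=2^h\mathsf J$. By \eqref{e:Omega}, the eigenvalues of $\Omega$ are
\[
2m(h)\pm|m(h+\ii\theta)|,\qquad m(z)=\int_\R|\widehat\psi(x)|^2|x|^{-2z-1}dx.
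\]
The function $m$ is analytic for $0<\Re z<1$ and positive on $(0,1)$. We can
therefore choose $h\in(0,1)$ with $m(h+\ii\theta)\ne0$. Rotating the process
does not change $H$, so we may assume that $\Omega=\diag(b_1,b_2)$ with
$b_1<b_2$.

The process $\diag(1,2)B_H$ is an OFBM that satisfies (OFBM1--3), with Hurst
eigenvalues $h\pm\ii\theta$. Its wavelet variance at scale $2^\ell$ is
$2^{2h\ell}\diag(b_1,4b_2)$ for even $\ell$ and $2^{2h\ell}\diag(b_2,4b_1)$ for
odd $\ell$. For two consecutive octaves, with weights $-1$ and $1$,
\eqref{e:ratio} gives
\[
|\widehat h_2-h|\toP\frac12\log_2\frac{4b_2}{\max\{b_2,4b_1\}}>0.
\]

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}
\item Abry, P., Boniece, B.~C., Didier, G. and Wendt, H. (2023), `Wavelet
eigenvalue regression in high dimensions', \emph{Stat. Inference Stoch.
Process.} \textbf{26}, 1--32.
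\item Abry, P., Boniece, B.~C., Didier, G. and Wendt, H. (2024), `On
high-dimensional wavelet eigenanalysis', \emph{Ann. Appl. Probab.} \textbf{34};
arXiv:2102.05761.
\item Abry, P. and Didier, G. (2018a), `Wavelet estimation for operator
fractional Brownian motion', \emph{Bernoulli} \textbf{24}, 895--928.
\item Abry, P. and Didier, G. (2018b) [AD], `Wavelet eigenvalue regression for
$n$-variate operator fractional Brownian motion', \emph{J. Multivariate Anal.}
\textbf{168}, 75--104; arXiv:1708.03359 (2017).
\item Becker-Kern, P. and Pap, G. (2008), `Parameter estimation of
selfsimilarity exponents', \emph{J. Multivariate Anal.} \textbf{99}, 117--140.
\item Daubechies, I. (1992), \emph{Ten Lectures on Wavelets}, SIAM.
\item Didier, G. and Pipiras, V. (2011), `Integral representations and
properties of operator fractional Brownian motions', \emph{Bernoulli}
\textbf{17}, 1--33.
\item Eisenstat, S.~C. and Ipsen, I.~C.~F. (1995), `Relative perturbation
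techniques for singular value problems', \emph{SIAM J. Numer. Anal.}
\textbf{32}, 1972--1988.
\item Hudson, W.~N. and Mason, J.~D. (1982), `Operator-self-similar processes in
a finite-dimensional space', \emph{Trans. Amer. Math. Soc.} \textbf{273},
281--297.
\item Laha, R.~G. and Rohatgi, V.~K. (1981), `Operator self similar stochastic
processes in $\R^d$', \emph{Stochastic Process. Appl.} \textbf{12}, 73--84.
\item Lucas, C.-G., Didier, G., Wendt, H. and Abry, P. (2023), `Multivariate
selfsimilarity: multiscale eigen-structures for selfsimilarity parameter
estimation', arXiv:2311.03247.
\item Magnus, J.~R. (1985), `On differentiating eigenvalues and eigenvectors',
\emph{Econometric Theory} \textbf{1}, 179--191.
\item Mallat, S. (1999), \emph{A Wavelet Tour of Signal Processing}, 2nd edn,
Academic Press.
\item Meerschaert, M.~M. and Scheffler, H.-P. (1999), `Moment estimator for
random vectors with heavy tails', \emph{J. Multivariate Anal.} \textbf{71},
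145--159.
\item Ostrowski, A.~M. (1959), `A quantitative formulation of Sylvester's law of
inertia', \emph{Proc. Natl. Acad. Sci. USA} \textbf{45}, 740--744.
\item Rockafellar, R.~T. (1970), \emph{Convex Analysis}, Princeton University
Press.
\item Stewart, G.~W. (2001), `On the eigensystems of graded matrices',
\emph{Numer. Math.} \textbf{90}, 349--370.
\item Stewart, G.~W. and Zhang, G. (1991), `Eigenvalues of graded matrices and
the condition numbers of a multiple eigenvalue', \emph{Numer. Math.}
\textbf{58}, 703--712.
\item Takemura, A. and Sheena, Y. (2005), `Distribution of eigenvalues and
eigenvectors of Wishart matrix when the population eigenvalues are infinitely
dispersed and its application to minimax estimation of covariance matrix',
\emph{J. Multivariate Anal.} \textbf{94}, 271--299.
\item Usevich, K. and Barthelm\'e, S. (2024), `Computing asymptotic eigenvectors
and eigenvalues of perturbed symmetric matrices', arXiv:2407.17047.
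\item Wilkinson, J.~H. (1965), `Convergence of the LR, QR, and related
algorithms', \emph{Comput. J.} \textbf{8}, 77--84.
\item Yamamoto, T. (1967), `On the extreme values of the roots of matrices',
\emph{J. Math. Soc. Japan} \textbf{19}, 173--178.
\end{list}

\end{document}
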